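\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\uu}{\underline{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Finite-time collapse on the critical line]{Critical mass for finite-time collapse in fully parabolic quasilinear Keller--Segel systems on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

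\begin{abstract}
We consider the fully parabolic Keller--Segel system with diffusivity $(1+u)^{m-1}$ and sensitivity $u(1+u)^{q-1}$ in a ball of $\mathbb R^n$, on the critical line $m-q=(n-2)/n$. Earlier finite-time blowup results on this line concern $q=1$ and $n\le4$. We carry the modulated subsolutions of Mao, Liu and Li (2025) over to this system, where they yield lower bounds for the energy dissipation. Let $M_c$ be $8\pi$ if $n=2$, and the mass of a Lane--Emden steady state if $n\ge3$. For all $n\ge2$ and all $q>0$ we show that
\begin{itemize}
\item radial solutions of mass below $M_c$ are global and bounded;
\item at every mass above $M_c$, some radial classical solutions blow up in finite time and form a Dirac mass of weight at least $M_c$.
\end{itemize}
The condition $q>0$ is necessary for finite-time blowup.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is finite-time blowup in the quasilinear Keller--Segel system
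\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v), & x\in\Omega,\ t>0,\\
v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
(u,v)(\cdot,0)=(u_0,v_0), & x\in\Omega,
\end{cases}
\end{equation}
posed in $\Omega=B_R\subset\mathbb R^n$ with $n\ge2$ and $R>0$, where
\[
D(u)=(1+u)^{m-1},\qquad S(u)=u(1+u)^{q-1},
\]
and
\begin{equation}\label{h:data}
u_0,v_0\in W^{1,\infty}(\Omega)\text{ are radially symmetric and positive in }\overline\Omega.
\end{equation}
Here cells of density $u$ move up the gradient of a signal $v$ that they secrete. The choice $m=q=1$ gives the model of Keller and Segel~\cite{KS}, and other exponents account for volume filling~\cite{PH}.

The line
\begin{equation}\label{line}
m-q=\frac{n-2}{n}
\end{equation}
separates two kinds of behavior.
\begin{itemize}
\item If $m-q>(n-2)/n$, all solutions are global and bounded~\cite{TW,ISY}.
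\item If $m-q<(n-2)/n$, unbounded solutions exist at every mass~\cite{W10}. Finite-time blowup was obtained by Winkler~\cite{W13} for $m=q=1$, and for further exponents by Cie\'slak and Stinner~\cite{CS12,CS15} and by Cao and Fuest~\cite{CF}.
\end{itemize}
If $q\le0$, all solutions are global, whatever the value of $m$~\cite{W19}. The blowup results above rest on the identity $\frac{\mathrm d}{\mathrm dt}\F=-\Dis$ for
\begin{gather*}
\F:=\int_\Omega G(u)-\int_\Omega uv+\frac12\int_\Omega\big(|\nabla v|^2+v^2\big),
\qquad G(u):=\int_1^u\!\!\int_1^\sigma\frac{D(\tau)}{S(\tau)}\dd\tau\dd\sigma,\\
\Dis:=\int_\Omega v_t^2+\int_\Omega\frac{|D(u)\nabla u-S(u)\nabla v|^2}{S(u)}.
\end{gather*}
Finiteness of the blowup time is deduced from an inequality
\begin{equation}\label{sublinear}
-\F\le C(1+\Dis^\theta)\quad\text{with }\theta<1.
\end{equation}

On the line \eqref{line} the mass is expected to decide. For $n=2$ and $m=q=1$, radial solutions of mass below $8\pi$ are bounded~\cite{NSY}, and finite-time blowup occurs above $8\pi$~\cite{HV,MW}; see also~\cite{MLL26}. For $n\ge3$ the following is known, the first three results being stated for $q=1$ and degenerate diffusion.
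\begin{itemize}
\item Blanchet, Carrillo and Lauren\c cot~\cite{BCL} identified the critical mass of the parabolic-elliptic problem in $\mathbb R^n$.
\item Blanchet and Lauren\c cot~\cite{BL} obtained global weak solutions of the fully parabolic problem below that mass.
\item Lauren\c cot and Mizoguchi~\cite{LM} proved finite-time blowup in the fully parabolic problem for $n\in\{3,4\}$.
\item Winkler~\cite{W22} found a dichotomy between small and large masses for a family of critical pairs $(D,S)$. It concerns global solutions bounded in $L^{2-2/n}(\Omega)$, and so does not separate finite-time from infinite-time blowup.
\end{itemize}
To our knowledge, finite-time blowup on \eqref{line} has remained open for every $q>0$ if $n\ge5$, and for $q\ne1$ if $n\in\{3,4\}$. This includes linear diffusion, $(m,q)=(1,2/n)$, in all dimensions $n\ge3$.

When the signal equation is elliptic, one can instead use the comparison method of J\"ager and Luckhaus~\cite{JL}. Mao, Liu and Li~\cite{MLL25} refined it so that it reaches the exact critical mass, both for the J\"ager--Luckhaus system and for a four-dimensional model with indirect signal production. Their subsolution is the mass distribution of a steady state. Its width shrinks to zero in finite time, while a slightly supercritical amplitude decays and thereby pays for the lower order terms. Rescaled steady states had also served as barriers in the work of Bedrossian and Kim~\cite{BK} on the critical parabolic-elliptic equation.

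\subsection*{Main results}

We use the idea of~\cite{MLL25} to settle the question on the entire critical line. From now on, \eqref{line} and $q>0$ are assumed. For $n=2$ put $M_c:=8\pi$. For $n\ge3$ let $\Theta$ be the positive solution of $-\Delta\Theta=\Theta^{n/(n-2)}$ in $B_1$ with $\Theta=0$ on $\partial B_1$, extended by zero, and put
\begin{equation}\label{X}
X:=\Big(\frac n{n-2}\Big)^{n/2}\Theta^{n/(n-2)},\qquad M_c:=\int_{\mathbb R^n}X\dd x.
\end{equation}
We measure the size of the data by a number $A$ such that
\begin{equation}\label{h:A}
\int_\Omega u_0\dd x+\sup_{x\in\Omega}|x|^nu_0(x)+\|v_0-(1-\Delta)^{-1}u_0\|_{W^{1,\infty}(\Omega)}\le A,
\end{equation}
where $\Delta$ is the Neumann Laplacian. This bound does not limit the concentration of $u_0$ at the origin. The maximal existence time is denoted by $\Tm$.

In the disk, a new pointwise estimate is enough to extend the known energy argument to all $q>0$.

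\begin{proposition}\label{prop:disk}
Let $n=2$. For all $A>0$ and $T>0$ there is $K>0$ such that \eqref{h:data}, \eqref{h:A} and $\F(u_0,v_0)\le-K$ imply $\Tm\le T$. In particular, finite-time blowup occurs at every mass $M>8\pi$.
\end{proposition}

Our main result covers all higher dimensions.

\begin{theorem}\label{thm}
Let $n\ge3$, $q>0$ and $m=q+(n-2)/n$.
\begin{enumerate}
\item[(i)] For every $A>0$ there is $\delta>0$ with the following property. Given $\varepsilon\in(0,\delta)$ and $T>0$, one can find $\varrho\in(0,R/2)$ and $K>0$ such that $\Tm\le T$ whenever \eqref{h:data} and \eqref{h:A} hold together with
\begin{equation}\label{h:main}
M_c+\varepsilon\le\int_{B_\varrho}u_0\dd x\le\int_{B_{R/2}}u_0\dd x\le M_c+\delta
\quad\text{and}\quad\F(u_0,v_0)\le-K.
\end{equation}
\item[(ii)] For every $M>M_c$ and $T>0$ there are data satisfying \eqref{h:data} and $\int_\Omega u_0\dd x=M$ whose classical solution blows up at a time $\Tm\le T$.
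\end{enumerate}
\end{theorem}

\begin{remark}
A formal computation indicates why \eqref{sublinear} should not be expected for $n\ge5$. Let $u$ be a copy of $X$ with width $\lambda$ and mass $M_c+\varepsilon$, held in place by $v$. Then $-\F\sim\varepsilon\lambda^{2-n}$ and $\Dis\sim\varepsilon^2\lambda^{-n}$. If $\varepsilon$ is a large multiple of $\lambda^2$, both quantities are of order $\lambda^{4-n}$. We therefore show dynamically that the excess mass does not degenerate.

Since \eqref{sys} has no comparison principle, we let the subsolution depend on the solution: it is lowered at a rate that involves $\|v_t\|_{L^2}^2$. Either it forces a collapse, or a definite amount of energy is dissipated. Low energy in turn produces a small core of mass $M_c$, and a second subsolution shows that this core drags the excess mass along.
\end{remark}

The threshold $M_c$ cannot be lowered.

\begin{proposition}\label{prop:bounded}
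Let $n\ge2$ and assume \eqref{h:data}. If
\[
\limsup_{t\uparrow\Tm}\int_{B_\varrho}u(\cdot,t)\dd x<M_c\quad\text{for some }\varrho\in(0,R],
\]
then $\Tm=\infty$ and $u$ is bounded. This applies in particular if $\int_\Omega u_0\dd x<M_c$.
\end{proposition}

It follows that each radial finite-time blowup is a collapse.

\begin{proposition}\label{prop:collapse}
Let $n\ge2$, and assume \eqref{h:data} and $\Tm<\infty$. Then there are $M_\star\ge M_c$ and a nonnegative $u_\star\in L^1(\Omega)$ such that
\[
u(\cdot,t)\rightharpoonup M_\star\delta_0+u_\star\quad\text{in }\mathcal M(\overline\Omega)\text{ as }t\uparrow\Tm.
\]
\end{proposition}

\begin{remark}
We do not treat the mass $M_c$ itself, nonradial solutions or degenerate diffusion. For $n\ge3$ we also do not claim that low energy alone implies blowup, as is shown in~\cite{LM} for $q=1$ and $n\le4$.
\end{remark}

Section~\ref{sec:pre} collects estimates valid for all $n\ge2$, and Section~\ref{sec:disk} deals with the disk. Section~\ref{sec:blowup} contains the comparison arguments and the proof of Theorem~\ref{thm}. Propositions~\ref{prop:bounded} and~\ref{prop:collapse} are proved in Sections~\ref{sec:bounded} and~\ref{sec:collapse}.

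\section{Preliminaries}\label{sec:pre}

We write
\[
\alpha:=m-q=1-\frac2n,\qquad\omega:=|B_1|,\qquad\mu_c:=\frac{M_c}\omega,\qquad r=|x|,\qquad s=r^n,
\]
and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The data always satisfy \eqref{h:data} and \eqref{h:A}. Up to the end of Section~\ref{sec:blowup}, the positive constants $c$ and $C$ depend only on $n,q,R,A$ and on the parameters fixed in the statement at hand.

\subsection{Cumulated densities}

The local theory and the energy identity are standard; see \cite{TW,W10,CS12}.

\begin{proposition}
There are $\Tm\in(0,\infty]$ and a unique classical solution $(u,v)$ of \eqref{sys}. Its components are positive, radial and belong to $C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm))$. If $\Tm<\infty$, then $\limsup_{t\uparrow\Tm}\|u(\cdot,t)\|_\infty=\infty$. The mass $M=\int_\Omega u$ is conserved, $\F$ is continuous on $[0,\Tm)$, and $\F'=-\Dis$ on $(0,\Tm)$.
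\end{proposition}

For $s\in[0,R^n]$ put
\[
U(s,t):=\frac1\omega\int_{B_r}u\dd x,\qquad W(s,t):=-nr^{n-1}v_r,\qquad Z(s,t):=\frac1\omega\int_{B_r}(v+v_t)\dd x.
\]
Then $U_s=u$, $U(0,t)=0$ and $U(R^n,t)=M/\omega$. Integrating \eqref{sys} over $B_r$ gives
\begin{equation}\label{eq:U}
U_t=n^2s^{1+\alpha}D(U_s)U_{ss}+S(U_s)W,\qquad W=U-Z.
\end{equation}

\subsection{Scale-invariant pointwise estimates}

With $\tilde v_0:=v_0-(1-\Delta)^{-1}u_0$, Duhamel's formula reads
\begin{equation}\label{duhamel}
v(\cdot,t)=\e^{-t}\e^{t\Delta}\tilde v_0+\int_0^\infty\e^{-\sigma}\e^{\sigma\Delta}u(\cdot,(t-\sigma)_+)\dd\sigma,
\end{equation}
and the gradient of the first term is bounded by $C$. Let $\Gamma^\Omega_\sigma$ be the Neumann heat kernel and $\Gamma_\sigma$ the Gauss kernel. We use the classical bounds (see \cite{EI})
\begin{align}
\e^{-\sigma}|\nabla_x\Gamma^\Omega_\sigma(x,z)|&\le C\sigma^{-\frac{n+1}2}\e^{-c|x-z|^2/\sigma}&&\text{for }x,z\in\Omega,\ \sigma>0,\label{ker1}\\
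|\nabla_x\Gamma^\Omega_\sigma(x,z)-\nabla\Gamma_\sigma(x-z)|&\le C&&\text{for }x,z\in B_{R/2},\ 0<\sigma\le1.\label{ker2}
\end{align}
Splitting $\Omega$ at $|z|=r/2$, we see from \eqref{ker1} that
\[
\e^{-\sigma}|\nabla\e^{\sigma\Delta}g|(x)\le C\sigma^{-1/2}r^{-n}\big(\|g\|_1+\||z|^ng\|_\infty\big).
\]
The left side is also at most $C\sigma^{-(n+1)/2}\|g\|_1$. Hence, for every $\kappa>0$ and every family $(g_\sigma)$,
\begin{align}
r^{n-1}\int_0^{\kappa^2r^2}\e^{-\sigma}|\nabla\e^{\sigma\Delta}g_\sigma|(x)\dd\sigma&\le C\kappa\sup_\sigma\big(\|g_\sigma\|_1+\||z|^ng_\sigma\|_\infty\big),\label{short}\\
r^{n-1}\int_{\kappa^2r^2}^\infty\e^{-\sigma}|\nabla\e^{\sigma\Delta}g_\sigma|(x)\dd\sigma&\le C\kappa^{1-n}\sup_\sigma\|g_\sigma\|_1.\label{long}
\end{align}

On the line \eqref{line}, the estimates of Fuest~\cite{Fu} give $u\le Cr^{-p}$ for each $p>n$. We need the endpoint $p=n$, and obtain it by Kruzhkov's device of doubling the space variable~\cite{Kr}.

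\begin{lemma}\label{le:pointwise}
We have $r^nu+|W|+r^{n-1}v\le C$ in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
Fix $T<\Tm$ and let $N:=1+\sup_{\Omega\times[0,T]}r^nu$. By \eqref{duhamel}, \eqref{short} and \eqref{long} with $\kappa=N^{-1/n}$,
\begin{equation}\label{WB}
|W|\le B:=CN^{1-1/n}\quad\text{for }t\le T.
\end{equation}
Put $\Psi(\zeta,t):=U(\e^\zeta,t)$ for $\zeta\le\ln R^n$, so that $\Psi_\zeta=su$. Since $S(u)/D(u)\le u^{2/n}$, equation \eqref{eq:U} becomes
\begin{equation}\label{eq:Psi}
\Psi_t=s^{-2/n}D(u)\big(n^2(\Psi_{\zeta\zeta}-\Psi_\zeta)+f\big),\qquad|f|\le B\Psi_\zeta^{2/n}.
\end{equation}
Let $A_1:=\max\{1,A,A/\omega\}$, $\Lambda:=2+B$ and $\chi(\ell):=2A_1(1-\e^{-\Lambda\ell})$. We claim that
\[
H:=\Psi(\zeta_2,t)-\Psi(\zeta_1,t)-\chi(\zeta_2-\zeta_1)\le0\quad\text{for }\zeta_1\le\zeta_2\le\ln R^n,\ 0\le t\le T.
\]

Suppose that $\sup H>0$. Where $H>0$ we have $\chi(\zeta_2-\zeta_1)<A_1$, which bounds $\zeta_2-\zeta_1$. Also $\Psi\to0$ as $\zeta\to-\infty$, uniformly on $[0,T]$. So the supremum is attained. At a maximum point, $\ell:=\zeta_2-\zeta_1$ is positive and $\chi'>\Lambda A_1>1$ on $[0,\ell]$. As $\Psi_\zeta(\cdot,0)\le A_1$, this forces $t>0$.

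Maximality in $\zeta_1$ gives $\Psi_\zeta=\chi'(\ell)$ and $\Psi_{\zeta\zeta}\ge\Lambda\chi'(\ell)$ at $\zeta_1$. Thus $\Psi_t(\zeta_1,t)>0$ by \eqref{eq:Psi}. If $\zeta_2<\ln R^n$, then likewise $\Psi_\zeta=\chi'(\ell)$ and $\Psi_{\zeta\zeta}\le-\Lambda\chi'(\ell)$ at $\zeta_2$, so that $\Psi_t(\zeta_2,t)<0$. Otherwise $\Psi_t(\zeta_2,t)=0$. In both cases $H_t<0$, which is impossible at a maximum with $t>0$.

The claim yields $su\le\chi'(0)=2A_1(2+B)$. Hence $N\le C+CN^{1-1/n}$, so $N\le C$, and $|W|\le C$ by \eqref{WB}. The bound for $v$ follows from $|v_r|\le Cr^{1-n}$ and $\|v\|_1\le C$.
\end{proof}

We record two consequences. First, by the Cauchy--Schwarz inequality,
\begin{equation}\label{Z}
|Z(s,t)|\le Cs^{1/n}+Cs^{1/2}\|v_t(\cdot,t)\|_2.
\end{equation}
Second, if $\psi\in C^2(\overline\Omega)$ is constant near $0$ and $\partial_\nu\psi=0$, then
\begin{equation}\label{flux}
\Big|\frac{\mathrm d}{\mathrm dt}\int_\Omega u\psi\Big|
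=\Big|\int_\Omega\Big(\int_0^uD\Big)\Delta\psi+\int_\Omega S(u)\nabla v\cdot\nabla\psi\Big|\le C(\psi).
\end{equation}

\subsection{Lyapunov functional and sharp inequalities}

Note that $G\ge0$, that $G(u)=u\ln u-u+1$ if $n=2$, and that $G(u)=\frac{u^{1+\alpha}}{\alpha(1+\alpha)}+O(1+u)$ if $n\ge3$.

For $n\ge3$, the sharp inequality of \cite[Section~3]{BCL} reads, in our normalization,
\begin{equation}\label{HLS}
\frac12\int_{\mathbb R^n}h\,(-\Delta)^{-1}h\le\Big(\frac{\|h\|_{L^1}}{M_c}\Big)^{2/n}\int_{\mathbb R^n}\frac{h^{1+\alpha}}{\alpha(1+\alpha)}
\end{equation}
for $0\le h\in L^1\cap L^{1+\alpha}$, with equality for $h=X$. For $n=2$ and bounded, compactly supported $h\ge0$ of mass $M'>0$, the logarithmic Hardy--Littlewood--Sobolev inequality~\cite{CL} states that
\[
\int h\ln h+\frac2{M'}\iint h(x)h(z)\ln|x-z|\ge M'\Big(\ln\frac{M'}\pi-1\Big).
\]
Let $h\ge0$ be bounded and radial on $\Omega$ with $\|h\|_1\le M_c$, and let $H(s):=\omega^{-1}\int_{B_r}h$. By Newton's theorem, these inequalities give for all $n\ge2$
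\begin{equation}\label{HLSrad}
\frac\omega{2n^2}\int_0^{R^n}\frac{H^2}{s^{1+\alpha}}\dd s\le\Big(\frac{\|h\|_1}{M_c}\Big)^{2/n}\int_\Omega G(h)+C.
\end{equation}

The next lemma follows the two-dimensional reduction in \cite{MLL26}, which goes back to~\cite{MW}.

\begin{lemma}\label{le:energy}
For all $\mu\in(0,\mu_c]$ and $t\in[0,\Tm)$,
\begin{equation}\label{E}
\Big(1-\Big(\frac\mu{\mu_c}\Big)^{2/n}\Big)\int_\Omega G(u)-\F(t)\le C+C\int_0^{R^n}\frac{(U-\mu)_+}{s^{1+\alpha}}\dd s.
\end{equation}
In particular, if $n\ge3$, then
\begin{equation}\label{core}
U(s,t)\le\mu_c\quad\text{implies}\quad-\F(t)\le Cs^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
An integration by parts and Lemma~\ref{le:pointwise} give
\[
\int_\Omega uv-\frac12\int_\Omega|\nabla v|^2
=Mv(R,t)+\frac\omega{n^2}\int_0^{R^n}\frac{UW-W^2/2}{s^{1+\alpha}}\dd s
\le C+\frac\omega{2n^2}\int_0^{R^n}\frac{U^2}{s^{1+\alpha}}\dd s.
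\]
For $h:=u\mathbf 1_{\{U\le\mu\}}$ we have $H=\min\{U,\mu\}$, $U^2\le H^2+C(U-\mu)_+$ and $\int_\Omega G(h)\le\int_\Omega G(u)+C$. So \eqref{HLSrad} implies \eqref{E}. Taking $\mu=\mu_c$ and using that $U$ increases in $s$, we get \eqref{core}.
\end{proof}

If $n=2$, let $X$ denote any nonnegative radial $C^1$ function of mass $8\pi$ supported in $\overline{B_1}$.

\begin{lemma}\label{le:data}
Let $a>1$, and let $\bar u\in W^{1,\infty}(\Omega)$ be positive and radial. Put
\[
u_{0\lambda}:=a\lambda^{-n}X(\cdot/\lambda)+\bar u,\qquad v_{0\lambda}:=(1-\Delta)^{-1}u_{0\lambda}.
\]
Then $|x|^nu_{0\lambda}\le a\sup X+R^n\|\bar u\|_\infty$, and $\F(u_{0\lambda},v_{0\lambda})\to-\infty$ as $\lambda\downarrow0$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\phi\ge0$ solve $-\Delta\phi=a\lambda^{-n}X(\cdot/\lambda)$ in $\Omega$ with $\phi=0$ on $\partial\Omega$. As $v_{0\lambda}$ minimizes $\F(u_{0\lambda},\cdot)$,
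\[
\F(u_{0\lambda},v_{0\lambda})\le\int_\Omega G(u_{0\lambda})-\frac12\|\nabla\phi\|_2^2+\frac12\|\phi\|_2^2.
\]
Put $I_\lambda:=16\pi\ln(1/\lambda)$ if $n=2$, and $I_\lambda:=\frac{\lambda^{2-n}}{\alpha(1+\alpha)}\int X^{1+\alpha}$ if $n\ge3$. By scaling and, for $n\ge3$, the case of equality in \eqref{HLS},
\[
\int_\Omega G(u_{0\lambda})=(a^{1+\alpha}+o(1))I_\lambda,\qquad\frac12\|\nabla\phi\|_2^2=(a^2+o(1))I_\lambda.
\]
Since $\|\phi\|_1$ stays bounded, the Gagliardo--Nirenberg inequality gives $\|\phi\|_2^2=o(I_\lambda)$. Finally $a^2>a^{1+\alpha}$.
\end{proof}

\section{A case study. Proof of Proposition~\ref{prop:disk}}\label{sec:disk}

In the disk, excess mass near the origin can be bounded by the dissipation at each fixed time. The argument is that of \cite{MW,MLL26} for $q=1$. As in \cite{CF}, a pointwise bound compensates for a sublinear sensitivity.

\begin{proof}[Proof of Proposition~\ref{prop:disk}]
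Here $\alpha=0$, $\mu_c=8$ and $D(u)/S(u)=1/u$. With $g:=(D(u)u_r-S(u)v_r)/\sqrt{S(u)}$ we have
\[
4sU_{ss}+U_s(U-Z)=\frac{2ru}{\sqrt{S(u)}}\,g,
\]
and an integration gives
\[
4sU_s+\frac12U(U-8)=\int_0^sU_sZ+\int_0^s\frac{2ru}{\sqrt{S(u)}}\,g.
\]
Let $\gamma:=\min\{q,1\}$. Lemma~\ref{le:pointwise} shows that $r^2u^2/S(u)=su(1+u)^{1-q}\le Cs^\gamma u$. By \eqref{Z} and the Cauchy--Schwarz inequality, we infer $(U-8)_+\le Cs^{\gamma/2}(1+\sqrt\Dis)$. Hence \eqref{E} with $\mu=8$ gives $-\F\le C_1(1+\sqrt\Dis)$.

If $K\ge2C_1$, it follows that $(-\F)'\ge\F^2/(4C_1^2)$ on $(0,\Tm)$. So $\Tm\le4C_1^2/K$, which is at most $T$ for large $K$. For $M>8\pi$, suitable data come from Lemma~\ref{le:data} with $1<a<M/(8\pi)$ and a constant $\bar u$.
\end{proof}

\section{Finite-time blowup}\label{sec:blowup}

In this section $n\ge3$, and we prove Theorem~\ref{thm}.

\subsection{Stationary solutions}

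\begin{definition}
A \emph{profile} is a function $\varphi\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\varphi'>0$ on $(0,1)$ and $\varphi'=0$ on $[1,\infty)$, for which
\[
\N[\varphi](\xi):=-n^2\xi^{1+\alpha}\varphi'(\xi)^{-2/n}\varphi''(\xi)
\]
is bounded on $(0,1)$.
\end{definition}

One may think of $\N[\varphi]$ as the attraction $W$ needed to balance diffusion at high density. The function $X$ from \eqref{X} belongs to $C^1(\mathbb R^n)$, is radially nonincreasing, and solves $-\Delta(X^\alpha/\alpha)=X$ in $B_1$. Therefore
\[
\varphi_0(\xi):=\frac1\omega\int_{B_{\xi^{1/n}}}X\dd x
\]
is a concave profile with $\varphi_0(0)=0$, $\varphi_0(1)=\mu_c$ and
\begin{equation}\label{steady}
\N[\varphi_0]=\varphi_0.
\end{equation}
Multiplying $\varphi_0$ by a constant larger than one turns \eqref{steady} into a strict inequality. Its margin vanishes linearly at $\xi=0$, however, which is too fast to absorb the error \eqref{Z}. We therefore also flatten the profile at the center.

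\begin{lemma}\label{le:profile}
For each $\mu>\mu_c$ there are $\eta>0$ and a profile $\varphi$ with $\varphi(0)<0$ and $\eta<\varphi(1)<\mu$ such that
\[
\N[\varphi](\xi)\le\varphi(\xi)-4\eta\quad\text{for all }\xi\in(0,1)\text{ with }\varphi(\xi)\ge0.
\]
\end{lemma}

\begin{proof}
For $\kappa\in(0,1)$ put $\phi:=\varphi_0/\mu_c$, $\psi:=\mu\phi^{1+\kappa}$ and $k:=(1+\kappa)\mu/\mu_c$. Then $\psi'=k\phi^\kappa\varphi_0'$, and \eqref{steady} gives
\[
E:=\psi-\N[\psi]=\phi^{1+\kappa\alpha}\big(\mu\phi^{2\kappa/n}-k^\alpha\mu_c\big)
+\kappa n^2k^\alpha\phi^{\kappa\alpha}\frac{(\xi\varphi_0')^{1+\alpha}}{\varphi_0}.
\]
Since $\xi\varphi_0'\le\varphi_0$, the function $E$ is bounded, so $\psi$ is a profile. Moreover, $E$ extends continuously to $(0,1]$.

As $\kappa\downarrow0$ we have $k^\alpha\mu_c/\mu\to(\mu_c/\mu)^{2/n}<1$. So there is $\vartheta\in(0,1)$ such that $k^\alpha\mu_c\le\vartheta\mu$ for all small $\kappa$, and then $E>0$ wherever $\phi^{2\kappa/n}>\vartheta$. In the remaining region, $\phi^{-2/n}\ge\vartheta^{-1/\kappa}$. For small $\kappa$ this region lies in $(0,1/2]$, where $\xi\varphi_0'\ge c\varphi_0$. Hence, with $c$ independent of $\kappa$, we have there
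\[
E\ge\phi^{1+\kappa\alpha}\big(c\kappa\phi^{-2/n}-\mu\big).
\]
Fix $\kappa$ so small that also $c\kappa\vartheta^{-1/\kappa}>\mu$. Then $E>0$ on $(0,1]$, and $E/\psi\to\infty$ as $\xi\downarrow0$.

Choose $\xi'\in(0,1)$ with $E\ge5\psi$ on $(0,\xi']$, and then $\eta\in(0,\mu/2)$ with $E\ge5\eta$ on $[\xi',1]$. Now $E\ge5\eta$ wherever $\psi\ge\eta$, so $\varphi:=\psi-\eta$ has the required properties.
\end{proof}

\subsection{Construction of exploding subsolutions}

\begin{definition}\label{def:sub}
Given a profile $\varphi$, an exponent $\beta\in(0,q)$, a time $t_1>0$ and a $C^1$ function $b$, put
\[
y(t):=(t_1-t)^{1/\beta},\qquad\uu(s,t):=\varphi\Big(\frac s{y(t)}\Big)-b(t)\qquad\text{for }t<t_1.
\]
We call $(s,t)\in(0,R^n)\times(0,\Tm)$ a \emph{contact point} if at this point
\[
U=\uu,\qquad U_s=\uu_s,\qquad U_{ss}\ge\uu_{ss},\qquad U_t\le\uu_t.
\]
\end{definition}

If $U>\uu$ on the parabolic boundary of a region without contact points, then $U>\uu$ in the whole region. This is seen by considering the first time at which equality occurs.

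\begin{lemma}\label{le:contact}
Let $\varphi$ be a profile, $\beta\in(0,q)$ and $\eta>0$. There are $\gamma>0$, $y_\star\in(0,1)$ and $C_\star>0$, independent of $t_1$ and $b$, such that at each contact point with $y(t)\le y_\star$ we have $\xi:=s/y<1$, $S(u)\le C_\star y^{-q}$ and
\begin{equation}\label{contact}
b'\le C_\star y^{\gamma-\beta}+S(u)\big(\N[\varphi](\xi)+\eta-W\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $0<u=\varphi'(\xi)/y$, we have $\xi<1$ and $u\le C/y$, whence $S(u)\le(1+u)^q\le Cy^{-q}$. Next,
\[
n^2s^{1+\alpha}\uu_{ss}=-u^{2/n}\N[\varphi](\xi),\qquad\uu_t=|y'|\xi u-b'.
\]
So \eqref{eq:U} and the definition of a contact point give
\begin{equation}\label{contact0}
b'\le|y'|u+D(u)u^{2/n}\N[\varphi](\xi)-S(u)W.
\end{equation}
The function $D(u)u^{2/n}=S(u)(1+1/u)^\alpha$ is bounded for bounded $u$, and its ratio to $S(u)$ tends to $1$ as $u\to\infty$. As $\N[\varphi]$ is bounded, it follows that
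\[
D(u)u^{2/n}\N[\varphi]\le S(u)\big(\N[\varphi]+\eta/2\big)+C.
\]

Fix $\gamma\in(0,\beta)$ with $q(1-\gamma)>\beta$, and note that $|y'|=y^{1-\beta}/\beta$. If $u\le y^{\gamma-1}$, then $|y'|u\le y^{\gamma-\beta}/\beta$. Otherwise $u\ge1$ and $S(u)\ge u^q/2\ge y^{-q(1-\gamma)}/2$, so that
\[
|y'|u\le Cy^{-\beta}\le\eta S(u)/2
\]
if $y_\star$ is small. Inserting these bounds in \eqref{contact0} and using $1\le y^{\gamma-\beta}$, we obtain \eqref{contact}.
\end{proof}

The first error in \eqref{contact} costs little amplitude, because
\begin{equation}\label{cost}
\int_{t_0}^{t_1}y^{\gamma-\beta}\dd t=\frac\beta\gamma\,y(t_0)^\gamma.
\end{equation}
Letting $b$ pay for $Z$ as well gives the central estimate: a regular solution can keep a supercritical mass in a small ball only by dissipating energy at a high rate.

\begin{lemma}\label{le:dissipation}
For each $\mu>\mu_c$ there are $s_\star\in(0,R^n)$ and $c_\star>0$ with the following property. Suppose that $0<s_0\le s_\star$, that $0<t'<t''<\Tm$ with $t''-t'\ge s_0^{q/3}$, and that $U(s_0,t)\ge\mu$ for all $t\in[t',t'']$. Then
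\[
\int_{t'}^{t''}\|v_t\|_2^2\dd t\ge c_\star(t''-t')\,s_0^{-1+\frac1{2n}}.
\]
\end{lemma}

\begin{proof}
Take $\varphi$ and $\eta$ from Lemma~\ref{le:profile}, and let $\xi_0\in(0,1)$ be the zero of $\varphi$. Put
\[
\beta:=\max\Big\{\frac q2,\,q-\frac1{2n}\Big\},\qquad y_0:=\frac{s_0}{\xi_0},\qquad h:=y_0^\beta,
\]
and take $\gamma$ and $y_\star$ from Lemma~\ref{le:contact}. If $s_\star$ is small, then $y_0\le\min\{y_\star,R^n\}$ and $h\le(t''-t')/2$. Fix $t_1\in[t'+h,t'']$ and let $t_0:=t_1-h$, so that $y(t_0)=y_0$. We use Definition~\ref{def:sub} with
\[
b(t):=L\int_{t_0}^t\big(y^{\gamma-\beta}+y^{1-q}\|v_t\|_2^2\big)\dd\tau,
\]
where $L$ is chosen below, and claim that
\begin{equation}\label{claim}
\sup_{[t_0,t_1)}b>\eta.
\end{equation}

Suppose instead that $b\le\eta$. At a contact point with $t>t_0$ we have $\varphi(\xi)=U+b\ge0$, so $\N[\varphi](\xi)\le U-3\eta$. Using $W=U-Z$, \eqref{Z}, $s<y\le y_0$ and Young's inequality, we find for small $s_\star$ that
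\[
\N[\varphi](\xi)+\eta-W\le Z-2\eta\le Cy^{1/2}\|v_t\|_2-\eta\le Cy\|v_t\|_2^2.
\]
Thus Lemma~\ref{le:contact} yields $b'\le C_1(y^{\gamma-\beta}+y^{1-q}\|v_t\|_2^2)$ with $C_1$ independent of $L$. The choice $L:=2C_1$ excludes contact points.

We check the parabolic boundary of $[0,R^n]\times[t_0,t_1)$. At $s=0$ we have $\uu<0=U$, and at $s=R^n$ we have $\uu<\mu\le U$. At $t=t_0$ we have $\uu\le0<U$ for $0<s\le s_0$, and $\uu<\mu\le U$ for $s\ge s_0$. Hence $U>\uu$, and in particular
\[
y(t)\|u(\cdot,t)\|_\infty\ge U(y(t),t)\ge\varphi(1)-\eta>0\quad\text{for }t\in[t_0,t_1).
\]
As $y(t)\to0$ when $t\uparrow t_1$, this contradicts $t_1<\Tm$ and proves \eqref{claim}.

By \eqref{cost}, the first term in $b$ contributes at most $\eta/2$ if $s_\star$ is small. So \eqref{claim} implies
\[
\int_0^h\sigma^{\frac{1-q}\beta}\|v_t(\cdot,t_1-\sigma)\|_2^2\dd\sigma\ge\frac\eta{2L}
\quad\text{for all }t_1\in[t'+h,t''].
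\]
Since $1-q+\beta\ge1-\frac1{2n}$, the weight is integrable, with
\[
\int_0^h\sigma^{\frac{1-q}\beta}\dd\sigma=Cy_0^{1-q+\beta}\le Cs_0^{1-\frac1{2n}}.
\]
Integration with respect to $t_1$ and Fubini's theorem complete the proof.
\end{proof}

\subsection{Attraction by a critical core}

Lemma~\ref{le:dissipation} needs a mass strictly above $M_c$, whereas \eqref{core} provides only $M_c$. The excess will be supplied by the following lower bound, which does not involve $v_t$.

\begin{lemma}\label{le:attraction}
There are $c_0,\delta_1,r_0>0$ with the following property. Let $0<r\le r_0$ and $0<t<\Tm$, and suppose that
\[
\int_{B_{r/2}}u(\cdot,\tau)\ge M_c\quad\text{and}\quad\int_{B_{R/4}}u(\cdot,\tau)\le M_c+2\delta_1
\qquad\text{for all }\tau\in[(t-r)_+,t].
\]
Then $W(r^n,t)\ge c_0$.
\end{lemma}

\begin{proof}
Let $r_0\le\min\{1/2,R/8\}$, $\delta_1<1$ and $\kappa:=\delta_1^{1/n}$. We insert \eqref{duhamel} in $W=-nr^{n-2}x\cdot\nabla v$, where $|x|=r$. The term with $\tilde v_0$ is $O(r^{n-1})$. The lags $\sigma\le\kappa^2r^2$ contribute $O(\kappa)$, by \eqref{short} and Lemma~\ref{le:pointwise}. The lags $\sigma\ge r$ contribute $O(r^{(n-1)/2})$, by \eqref{long}.

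For $\kappa^2r^2<\sigma<r$ we split $\Omega$ into three parts. The region $|z|\ge R/4$ contributes $O(r^n)$ by \eqref{ker1}. The annulus $r/2<|z|<R/4$ carries mass at most $2\delta_1$, so by \eqref{long} it contributes $O(\delta_1\kappa^{1-n})=O(\kappa)$. On $B_{r/2}$, \eqref{ker2} allows us to replace $\Gamma^\Omega_\sigma$ by $\Gamma_\sigma$ at the cost $O(r^n)$. There
\[
-\frac xr\cdot\nabla\Gamma_\sigma(x-z)=\frac{x\cdot(x-z)}{2r\sigma}\,\Gamma_\sigma(x-z)\ge\frac r{4\sigma}\,\Gamma_\sigma(x-z).
\]
This is positive for all $\sigma$, and at least $cr^{-n-1}$ for $r^2\le\sigma\le2r^2$. As $B_{r/2}$ carries mass at least $M_c$, its contribution is at least $2c_0$ for some $c_0=c_0(n)>0$. Altogether,
\[
W(r^n,t)\ge2c_0-C\delta_1^{1/n}-Cr^{(n-1)/2},
\]
and it remains to take $\delta_1$ and $r_0$ small.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm}]
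(i) With $c_0,\delta_1,r_0$ from Lemma~\ref{le:attraction}, put
\[
\theta:=\Big(\frac{c_0}{2\mu_c}\Big)^{1/\alpha},\qquad
\delta:=\min\Big\{\delta_1,\frac{\theta M_c}2\Big\},\qquad
\beta:=\min\Big\{\frac q4,\frac1{4n}\Big\},
\]
and define $\xi_1\in(0,1)$ by $\varphi_0(\xi_1)=\mu_c/2$. For $\varepsilon\in(0,\delta)$ consider
\[
\varphi:=\mu_c+\frac{3\varepsilon}{4\omega}-\theta(\mu_c-\varphi_0),\qquad\mu:=\mu_c+\frac\varepsilon{2\omega}.
\]
By \eqref{steady} and the choice of $\delta$, the function $\varphi$ is a profile with
\begin{equation}\label{phi2}
\N[\varphi]=\theta^\alpha\varphi_0\le\frac{c_0}2,\qquad\varphi(\xi_1)<\mu_c,\qquad\varphi<\mu_c+\frac\varepsilon\omega.
\end{equation}
It suffices to treat small $T\in(0,1)$. Each smallness requirement below depends only on $n,q,R,A$ and $\varepsilon$. Put
\[
y(t):=(T-t)^{1/\beta},\qquad\varrho:=(\xi_1y(0))^{1/n},\qquad K:=2y(T/2)^{-1+1/n}.
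\]

Assume \eqref{h:main}, and suppose that $\Tm>T$. On $[0,T]$ the function $-\F$ is continuous and at least $K$, while $y(t)\to0$ as $t\uparrow T$. So there is $t_*\in(T/2,T)$ such that
\begin{equation}\label{boot}
-\F(t)\ge y(t)^{-1+1/n}\quad\text{for }t\in[0,t_*],\quad\text{with equality at }t=t_*.
\end{equation}

\emph{Step 1: the drift points inwards.} We claim that
\begin{equation}\label{inward}
W(s,t)\ge c_0\quad\text{for }0<t\le t_*\text{ and }\xi_1y(t)\le s\le y(t).
\end{equation}
Apply \eqref{flux} to a cutoff function equal to $1$ on $B_{R/4}$ and supported in $B_{R/2}$. For small $T$ this gives
\[
\int_{B_{R/4}}u(\cdot,\tau)\le M_c+\delta+CT\le M_c+2\delta_1\quad\text{for }\tau\in[0,T].
\]
Let $\xi_2:=2^{-n-1/\beta}\xi_1$. Since $1-1/n>\alpha$, it follows from \eqref{core} and \eqref{boot} that, for small $T$,
\begin{equation}\label{core2}
U(\xi_2y(\tau),\tau)>\mu_c\quad\text{for }\tau\in[0,t_*].
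\end{equation}
Now take $(s,t)$ as in \eqref{inward}. Then $r=s^{1/n}\le T-t$, and $r\le r_0$ for small $T$. For $\tau\in[(t-r)_+,t]$ we thus have $y(\tau)\le2^{1/\beta}y(t)$, and so $(r/2)^n\ge\xi_2y(\tau)$. Hence Lemma~\ref{le:attraction} applies and gives \eqref{inward}.

\emph{Step 2: the excess mass follows the core.} Take $\gamma$ and $C_\star$ from Lemma~\ref{le:contact} for $\varphi$, $\beta$ and $\eta=c_0/2$. Use Definition~\ref{def:sub} with $t_1=T$ and
\[
b(t):=2C_\star\int_0^ty^{\gamma-\beta}\dd\tau.
\]
By \eqref{cost}, $b\le\varepsilon/(4\omega)$ for small $T$. Consider the region $\xi_1y(t)\le s\le R^n$, $0\le t\le t_*$. On its left boundary, $U>\mu_c>\uu$ by \eqref{core2} and \eqref{phi2}. At $t=0$ and at $s=R^n$, we have $U\ge\mu_c+\varepsilon/\omega>\uu$ by \eqref{h:main}.

A contact point in this region would satisfy $s<y(t)$. Then \eqref{contact}, \eqref{phi2} and \eqref{inward} would give $b'\le C_\star y^{\gamma-\beta}$, which is false. Therefore $U>\uu$, and in particular
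\begin{equation}\label{excess}
U(y(t),t)\ge\mu\quad\text{for }t\in[0,t_*].
\end{equation}

\emph{Step 3: the energy drops too fast.} Put $y_1:=y(t_*)$, $t':=2t_*-T>0$ and $s_0:=y(t')=2^{1/\beta}y_1$. By \eqref{excess} and monotonicity in $s$, we have $U(s_0,t)\ge\mu$ on $[t',t_*]$. For small $T$, also $s_0\le s_\star$ and
\[
t_*-t'=y_1^\beta=\tfrac12s_0^\beta\ge s_0^{q/3}.
\]
As $\F(t')<0$, Lemma~\ref{le:dissipation} and the equality in \eqref{boot} yield
\[
y_1^{-1+\frac1n}=-\F(t_*)\ge\int_{t'}^{t_*}\|v_t\|_2^2\dd t\ge cy_1^{\beta-1+\frac1{2n}}\ge cy_1^{-1+\frac3{4n}}.
\]
Thus $y_1^{1/(4n)}\ge c$. Since $y_1\le T^{1/\beta}$, this is impossible for small $T$. Hence $\Tm\le T$.

\smallskip
(ii) Fix a nonnegative radial $\chi\in C_c^\infty(\Omega\setminus\overline{B_{R/2}})$ with $\int_\Omega\chi=1$, and put
\[
A:=M\Big(1+\frac{\sup X}{M_c}+\frac{R^n}{|\Omega|}+R^n\|\chi\|_\infty\Big).
\]
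Take $\delta$ from (i), let $\varepsilon:=\frac12\min\{\delta,M-M_c\}$, and then take $\varrho$ and $K$ from (i). In Lemma~\ref{le:data} choose
\[
a:=1+\frac\varepsilon{M_c},\qquad\bar u:=\frac\varepsilon{|\Omega|}+(M-M_c-2\varepsilon)\chi.
\]
For all small $\lambda\in(0,\varrho)$, the pair $(u_{0\lambda},v_{0\lambda})$ has mass $M$ and satisfies \eqref{h:data}, \eqref{h:A} and \eqref{h:main}.
\end{proof}

\section{Global boundedness}\label{sec:bounded}

Below the threshold, Lemma~\ref{le:energy} gives equi-integrability. The passage from there to boundedness follows known lines; compare~\cite{Cao}. Constants may now depend on the solution.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
There are $\mu<\mu_c$ and $t_0\in(0,\Tm)$ such that $U(\varrho^n,t)\le\mu$ for $t\ge t_0$. By \eqref{E} and $\F(t)\le\F(0)$, the integral $\int_\Omega G(u)$ is bounded. Put $z:=1+u$. Since $G$ is superlinear, $\|(z-k)_+\|_1\to0$ as $k\to\infty$, uniformly in time.

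Let $p\ge3$ and $l:=p+m-1$, so that $p+q=l+2/n$. We apply the Gagliardo--Nirenberg inequality
\[
\int_\Omega\phi^{l+2/n}\le C\|\nabla\phi^{l/2}\|_2^2\,\|\phi\|_1^{2/n}+C\|\phi\|_1^{l+2/n}
\]
to $\phi=(z-k)_+$ with $k$ large. For each $\eta>0$ this gives
\[
\int_\Omega z^{p+q}\le\eta\|\nabla z^{l/2}\|_2^2+C(\eta).
\]
Testing the first equation in \eqref{sys} with $z^{p-1}$ yields
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega z^p+c\|\nabla z^{l/2}\|_2^2\le C\int_\Omega z^{p+q-1}|\Delta v|.
\]
With Young's inequality we obtain, for every $L>0$,
\begin{equation}\label{Lp}
\frac{\mathrm d}{\mathrm dt}\int_\Omega z^p+\int_\Omega z^p+L\int_\Omega z^{p+q}\le\int_\Omega|\Delta v|^{p+q}+C(L).
\end{equation}
Maximal Sobolev regularity~\cite{HP}, applied to $\e^{t/(p+q)}v$, provides $L_0$ independent of $t$ such that
\[
\int_{t_0}^t\e^\tau\int_\Omega|\Delta v|^{p+q}\le L_0\int_{t_0}^t\e^\tau\int_\Omega z^{p+q}+C.
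\]
Multiplying \eqref{Lp} with $L=L_0$ by $\e^t$ and integrating, we find that $\|u\|_p$ is bounded. As $p$ is arbitrary, $\nabla v$ is bounded in $L^\infty(\Omega)$, and $S(u)\nabla v$ is bounded in every $L^p(\Omega)$ with $p<\infty$. The Moser iteration of \cite[Lemma~A.1]{TW} then bounds $\|u\|_\infty$, and so $\Tm=\infty$.
\end{proof}

\section{Chemotactic collapse}\label{sec:collapse}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
For each $\psi$ admitted in \eqref{flux}, the integral $\int_\Omega u\psi$ converges as $t\uparrow\Tm<\infty$. These functions are dense in $C^0(\overline\Omega)$ and the mass is conserved, so $u(\cdot,t)$ converges weakly-$*$ to a nonnegative measure. By Lemma~\ref{le:pointwise}, this measure has a density bounded by $C|x|^{-n}$ away from the origin. It is therefore of the form $M_\star\delta_0+u_\star$ with $u_\star\in L^1(\Omega)$.

If $M_\star<M_c$, then for small $\varrho$
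\[
\limsup_{t\uparrow\Tm}\int_{B_\varrho}u(\cdot,t)\dd x\le M_\star+\int_{B_\varrho}u_\star\dd x<M_c.
\]
Proposition~\ref{prop:bounded} would give $\Tm=\infty$. Hence $M_\star\ge M_c$.
\end{proof}

\end{document}
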